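\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Gt}{\mathsf{G}_2}
\newcommand{\SU}{\mathsf{SU}(2)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}

\title[Homotopy equivalent, non-homeomorphic $\Gt$-manifolds]{Homotopy equivalent, non-homeomorphic $\Gt$-manifolds via flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct pairs of closed simply connected $7$-manifolds with holonomy $\Gt$ that are homotopy equivalent but not homeomorphic.
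The members of a pair are twisted connected sums, related by flopping twelve rational curves in one building block.
We show that this preserves the homotopy type because $\pi_6(S^3)$ has order twelve.
We tell the manifolds apart by computing Pontryagin classes and cup products on a coboundary.
The examples have $b_2=1$, the least value possible for twisted connected sums with torsion free cohomology.
\end{abstract}

\maketitle

\section{Introduction}

We show that the homotopy type of a $\Gt$-manifold does not determine its homeomorphism type.
Here a $\Gt$-manifold is a closed $7$-manifold that admits a Riemannian metric with holonomy equal to $\Gt$.
Homology and cohomology have integer coefficients unless we say otherwise.

\begin{theorem}\label{thm_main}
For $b=78$ and for $b=100$ there are simply connected $\Gt$-manifolds $M$ and $M'$, with torsion free cohomology and $(b_2,b_3)=(1,b)$, such that
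\begin{enumerate}
\item there is an orientation preserving homotopy equivalence $M\to M'$;
\item there is no homeomorphism $M\to M'$, of either orientation.
\end{enumerate}
\end{theorem}

The first $\Gt$-manifolds are due to Joyce \cite{joyce}.
Ours come from the twisted connected sum (TCS) construction of Kovalev \cite{kovalev}, in the form given by Corti, Haskins, Nordstr\"om and Pacini \cite{chnp}.
One can compare two $\Gt$-manifolds up to deformation of the metric, diffeomorphism, homeomorphism or homotopy equivalence.
Crowley, Goette and Nordstr\"om \cite{cgn} showed that the first two relations differ, and Crowley and Nordstr\"om \cite{exotic} separated the second from the third.
Theorem \ref{thm_main} separates the last two. To our knowledge no such pair was known.

The manifolds compared in \cite{cgn,exotic} are $2$-connected with torsion free cohomology, where a complete classification is available \cite{class}.
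Twisted connected sums of that kind cannot give a pair as in Theorem \ref{thm_main} (Proposition \ref{prop_two_connected}).
We therefore work with $b_2=1$, and we construct the homotopy equivalence directly.

\subsection{The invariant}

Let $M$ be a closed smooth $7$-manifold with $H^2(M)\cong\ZZ$ and $H^4(M)$ torsion free.
If $z$ generates $H^2(M)$, then $z^2$ does not depend on the choice of generator.

\begin{definition}\label{def_delta}
The invariant $\delta(M)$ is the greatest integer dividing $p_1(M)-36z^2$ in $H^4(M)$, or zero if this class vanishes.
\end{definition}

Rational Pontryagin classes are topological invariants, by Novikov \cite{novikov}.
Hence $\delta$ is preserved by all homeomorphisms.
The coefficient $36$ is chosen to suit our examples.
Proposition \ref{prop_delta} computes $\delta$ for a TCS by means of a coboundary that contains both building blocks.

\subsection{Flops of building blocks}

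A building block is a complex threefold $Z$ fibred over $\PP^1$, with a chosen K3 fibre $\Sigma$ (Definition \ref{def_block}).
Let $V$ be the complement of a tubular neighbourhood of $\Sigma$.
Two blocks and a diffeomorphism $r\colon\Sigma_+\to\Sigma_-$ give a closed manifold $M(Z_+,Z_-,r)$, glued from $S^1\times V_+$ and $S^1\times V_-$.

Suppose that $Z_+$ and $Z_+'$ are small resolutions of a threefold with $k$ ordinary double points, opposite to each other at every double point.
Let $C_1,\dots,C_k\subset Z_+$ be the exceptional curves, and assume that they lie in the interior of $V_+$.
We say that $Z_+'$ is obtained by \emph{flopping} the $C_i$.
The two threefolds share $\Sigma_+$, so both can be glued to $Z_-$ by the same map $r$.

\begin{proposition}\label{prop_flop}
Suppose that $M=M(Z_+,Z_-,r)$ is simply connected, and that the oriented spheres $C_i$ are homotopic to each other in $V_+$ and null-homotopic in $M$.
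If $12$ divides $k$, then there is an orientation preserving homotopy equivalence $M\to M(Z_+',Z_-,r)$.
\end{proposition}

It was observed in \cite{acyl,chnp} that flops change the second Chern class of a block, and can thereby change the topology of a TCS.
The new point is that certain flops preserve the homotopy type.
Our proof reduces this to the fact that $\pi_6(S^3)\cong\ZZ/12$.
The same fact lies behind the classical homotopy equivalences between $S^3$-bundles over $S^4$ with different Pontryagin classes \cite{jw,ce}.

\subsection{Examples}

Let $Y\subset\PP^2\times\PP^2$ be the flag threefold, a smooth divisor of bidegree $(1,1)$.
Section \ref{sec_blocks} constructs three blocks from anticanonical pencils on $Y$.
A general pencil gives a block $Z^\circ$.
The total space of a general pencil of the form $ad_t-bc_t=0$, with $a,b,c_t,d_t$ of bidegree $(1,1)$, has twelve double points.
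Two opposite small resolutions of it give blocks $Z$ and $Z'$.

\begin{example}\label{ex_100}
There are homotopy equivalent twisted connected sums, one of $Z$ with $Z^\circ$ and one of $Z'$ with $Z^\circ$, with $(b_2,b_3)=(1,100)$.
Their invariants $\delta$ are $48$ and $96$ respectively.
\end{example}

\begin{example}\label{ex_78}
There are homotopy equivalent twisted connected sums, one of $Z$ with $Z'$ and one of $Z'$ with $Z'$, with $(b_2,b_3)=(1,78)$.
Again their invariants $\delta$ are $48$ and $96$.
\end{example}

In these statements each block stands for a suitable member of its deformation family.
To obtain holonomy $\Gt$ the gluing map must be a \emph{matching} (Definition \ref{def_matching}).
This condition involves K\"ahler classes, and a flop need not preserve it.
Proposition \ref{prop_matchings} restores it by deforming the other block.

\section{The TCS construction}\label{sec_tcs}

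We recall what we need from \cite{kovalev,chnp}, following the formulation in \cite[Section 2]{exotic}.

\subsection{Building blocks and matchings}

\begin{definition}\label{def_block}
A \emph{building block} is a smooth projective threefold $Z$ with a morphism $f\colon Z\to\PP^1$ such that
\begin{enumerate}
\item $\Sigma=f^*(\infty)$ is a smooth K3 surface in $|-K_Z|$, and $-K_Z$ is primitive in $H^2(Z)$;
\item the image $N$ of $H^2(Z)\to H^2(\Sigma)$, called the \emph{polarising lattice}, is primitive;
\item $H^3(Z)$, and hence $H^4(Z)$, is torsion free.
\end{enumerate}
\end{definition}

Choose a small disc $\Delta\subset\PP^1$ about $\infty$, and a smooth trivialisation $f^{-1}(\Delta)\cong\Delta\times\Sigma$ that is the identity on $\Sigma$.
This choice is unique up to isotopy.
Removing the interior of $f^{-1}(\Delta)$ from $Z$ leaves a manifold $V$ with boundary $S^1\times\Sigma$.
Given blocks $Z_\pm$ and a diffeomorphism $r\colon\Sigma_+\to\Sigma_-$, we set
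\begin{equation}
M(Z_+,Z_-,r):=(S^1\times V_+)\cup(S^1\times V_-),
\end{equation}
where the boundaries are identified by $(\alpha,\beta,y)\mapsto(\beta,\alpha,r(y))$.

\begin{definition}\label{def_matching}
Let $\Pi_\pm\subset H^2(\Sigma_\pm;\RR)$ be the plane of classes of type $(2,0)+(0,2)$.
The diffeomorphism $r$ is a \emph{matching} if there are K\"ahler classes on $Z_\pm$ whose restrictions $k_\pm$ to $\Sigma_\pm$ satisfy
\[
r^*k_-\in\Pi_+,\qquad k_+\in r^*\Pi_-,
\]
and if $\Pi_+\cap r^*\Pi_-\neq0$.
In this case we call $M(Z_+,Z_-,r)$ a \emph{twisted connected sum}.
\end{definition}

\begin{theorem}[{\cite[Corollary 6.4]{chnp}, \cite[Theorem 2.6]{exotic}}]\label{thm_tcs}
Every twisted connected sum admits a metric with holonomy $\Gt$.
\end{theorem}

\subsection{Cohomology}

We use $r$ to identify both groups $H^2(\Sigma_\pm)$ with the K3 lattice $L$, which is even and unimodular of signature $(3,19)$.
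Let $T_\pm\subset L$ be the orthogonal complement of $N_\pm$.

\begin{theorem}[{\cite[Theorem 4.8]{chnp}, \cite[Theorem 2.7]{exotic}}]\label{thm_cohomology}
Let $M$ be a TCS, and suppose that the kernel of $H^2(Z_\pm)\to L$ is generated by $[\Sigma_\pm]$.
Then $M$ is simply connected, and
\begin{align*}
H^2(M)&\cong N_+\cap N_-,\\
H^3(M)&\cong\ZZ\oplus L/(N_++N_-)\oplus(N_+\cap T_-)\oplus(N_-\cap T_+)\oplus H^3(Z_+)\oplus H^3(Z_-),\\
H^4(M)&\cong\ZZ\oplus(T_+\cap T_-)\oplus L/(N_-+T_+)\oplus L/(N_++T_-)\oplus H^3(Z_+)\oplus H^3(Z_-).
\end{align*}
\end{theorem}

The next statement is a direct consequence of known classification results.
It shows that $b_2=1$ is optimal for our class of examples.

\begin{proposition}\label{prop_two_connected}
Two $2$-connected twisted connected sums with torsion free cohomology are homeomorphic if they are homotopy equivalent.
\end{proposition}

\begin{proof}
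Let $d$ be the greatest divisor of the spin characteristic class $p_M=\frac12p_1(M)$.
Closed $2$-connected $7$-manifolds with torsion free cohomology are classified up to homeomorphism by $(b_3,d)$; see \cite{wilkens} and \cite[Theorem 2.2]{exotic}.
The reduction of $p_M$ modulo $24$ is a homotopy invariant; see \cite[Theorem 1]{milgram} and \cite[Section 1.3]{class}.
Hence so is $\gcd(d,24)$.
A TCS contains a K3 surface with trivial normal bundle, on which $p_M$ evaluates to $-24$.
Thus $d=\gcd(d,24)$.
\end{proof}

\section{Flops and the homotopy type}\label{sec_flops}

In this section we prove Proposition \ref{prop_flop}.
We first express a flop as a regluing along $S^1\times S^2$.
We then move the regluing to a $3$-sphere, where its effect on a cell decomposition can be read off.

\subsection{The flop as a twist}

We write $B^n$ for the closed unit ball.
We identify $\HH$ with the real span of $\SU$, so that $\partial B^4=S^3=\SU$.

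\begin{definition}\label{def_twist}
Let $Q$ be a closed oriented $3$-manifold with a smooth $\SU$-action, and let $\theta\colon S^3\to\SU$ be smooth.
Define a diffeomorphism of $Q\times S^3$ by
\[
\tau_\theta(y,g)=(\theta(g)y,g).
\]
Let $e_1,\dots,e_k\colon Q\times B^4\to M$ be disjoint orientation preserving embeddings in a closed oriented $7$-manifold.
The \emph{$\theta$-twist} of $M$ along the $e_i$ is obtained by deleting the interiors of their images and reattaching the $i$th copy of $Q\times B^4$ by $e_i\circ\tau_\theta$.
The maps $e_i|_{Q\times\{0\}}$ are the \emph{cores}.
\end{definition}

A homotopy of $\theta$ gives an isotopy of $\tau_\theta$, so it does not change the oriented diffeomorphism type of the twist.
We let $\SU$ act on $S^1\times S^2$ through its standard action on $S^2=\PP^1$.

\begin{lemma}\label{lem_local}
If $Z_+'$ is obtained by flopping $C_1,\dots,C_k$, then $M(Z_+',Z_-,r)$ is the $\mathrm{id}$-twist of $M(Z_+,Z_-,r)$ along $k$ embeddings of $(S^1\times S^2)\times B^4$.
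The cores are the $S^1\times C_i$, all oriented in the same way.
\end{lemma}

\begin{proof}
An ordinary double point is locally the cone of complex $2\times2$ matrices $m$ with $\det m=0$.
Its two small resolutions are
\[
X=\{(m,u)\colon mu=0\},\qquad X'=\{(m,v)\colon vm=0\},
\]
where $u$ is a nonzero column and $v$ a nonzero row, both up to scale.
Associate to them the lines $\ell=u^\perp$ and $\ell'=\ker v$ in $\CC^2$.
If $m\neq0$, then $m=\rho\,\xi\eta^*$ with $\rho>0$ and unit vectors $\eta\in\ell$, $\xi\in\ell'$.

Consider the real linear map $q(m)=m^*+\operatorname{adj}(m)\in\HH$.
It satisfies $q(g_1mg_2^{-1})=g_2q(m)g_1^{-1}$ for $g_1,g_2\in\SU$, and it sends $\operatorname{diag}(1,0)$ to the identity.
Hence $q(\rho\,\xi\eta^*)=\rho g$, where $g$ is the unique element of $\SU$ with $g\xi=\eta$.
In particular $q$ is a linear isomorphism on each fibre of $X\to\PP^1$ and of $X'\to\PP^1$.
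We obtain diffeomorphisms
\[
(\ell,q)\colon X\to S^2\times\HH,\qquad(\ell',q)\colon X'\to S^2\times\HH.
\]
In these coordinates the identification of $X'$ with $X$ over $m\neq0$ is $(\ell',\rho g)\mapsto(g\ell',\rho g)$.

Apply this in a small holomorphic chart about each double point, and take the product with $S^1$.
Since the charts are holomorphic, one orientation of $S^1\times S^2$ makes all $k$ embeddings orientation preserving.
\end{proof}

\subsection{Reduction to spheres}

\begin{lemma}\label{lem_spheres}
Let $M$ be simply connected, and let $M'$ be a twist of $M$ along $k$ embeddings of $(S^1\times S^2)\times B^4$.
Suppose that the cores are homotopic to each other, and are null-homotopic on $\{\mathrm{pt}\}\times S^2$.
Then $M'$ is homeomorphic, preserving orientation, to a twist of $M$ along $k$ embeddings of $S^3\times B^4$.
The new cores are homotopic to each other, and the action on $S^3$ has a fixed point.
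\end{lemma}

\begin{proof}
Put $Q=S^1\times S^2$ and choose an arc $I\subset S^1$.
Attach the $3$-handle $I\times B^3$ to $Q\times[0,1]$ along $I\times S^2\times\{1\}$.
The result is a cobordism $\hat Q$ from $Q$ to $S^3$.
The action of $\SU$ extends to $\hat Q$ by rotating $B^3$, and it fixes the two points $\partial I\times\{0\}$ of $S^3$.

After a homotopy we may assume that $\theta=1$ outside a compact subset of the interior of a $3$-ball $D\subset\partial B^4$.
Let $M_c$ be the complement of the interiors of the $e_i(Q\times B^4)$.
We claim that the embeddings $e_i|_{Q\times D}$ extend to disjoint embeddings
\[
\hat e_i\colon\hat Q\times D\to M_c
\]
that meet $\partial M_c$ only in $Q\times D$.

A collar of $\partial M_c$ gives the extension over $Q\times[0,1]\times D$.
The attaching region $I\times S^2\times\{1\}\times D$ is then a framed neighbourhood of a $2$-sphere in the inner boundary of the collar.
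This sphere is null-homotopic in $M$ by hypothesis.
The cores have codimension $4$, so $\pi_2(M_c)\cong\pi_2(M)$, and the sphere is also null-homotopic in $M_c$ with the collar removed.
As $3+3<7$, general position gives disjoint, properly embedded $3$-discs there, bounding the $k$ spheres.
The normal framings extend over these discs because $\pi_2(\mathsf{O}(4))=0$.
This proves the claim.

Let $M''$ be obtained by cutting $M$ along each $\hat e_i(S^3\times D)$, and then identifying $(y,g)$ on the side of $\hat Q$ with $(\theta(g)y,g)$ on the other side.
Define a map $M''\to M'$ by $(y,g)\mapsto(\theta(g)y,g)$ on each copy of $\hat Q\times D$, and by the identity elsewhere.
The two formulas agree along $\hat Q\times\partial D$, where $\theta=1$.
They agree along $Q\times D$ by the gluing in $M'$, and along $S^3\times D$ by the gluing in $M''$.
So the map is an orientation preserving homeomorphism.

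A collar of $S^3$ in $\hat Q$ gives embeddings of $S^3\times([0,1]\times D)$, which we regard as $S^3\times B^4$ by rounding corners.
Then $M''$ is the $\theta'$-twist along these embeddings, where $\theta'$ equals $\theta$ on one face $D\subset\partial B^4$ and equals $1$ on the rest.
Since each $\hat e_i$ extends $e_i$, one orientation of $S^3$ makes all the new embeddings orientation preserving.

It remains to compare the classes $\sigma_i\in\pi_3(M)$ of the new cores.
Read from the other end, $\hat Q$ is $S^3\times[0,1]$ with one $1$-handle attached.
So there is a retraction $\varrho\colon\hat Q\to S^3$.
As $M$ is simply connected, $\hat e_i|_{\hat Q\times\{\mathrm{pt}\}}$ is homotopic to $\sigma_i\circ\varrho$.
The $i$th old core is therefore homotopic to $\sigma_i\circ c$, where $c=\varrho|_Q$.
The map $c$ has degree $\pm1$.
By Hopf's theorem it is homotopic, up to a reflection of $S^3$, to the collapse map in the cofibre sequence
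\[
S^2\longrightarrow S^1\vee S^2\longrightarrow Q\longrightarrow S^3\longrightarrow S^2\vee S^3.
\]
The last arrow is the suspension of a Whitehead product, so it is null-homotopic.
The Puppe sequence then shows that $c^*\colon\pi_3(M)\to[Q,M]$ is injective.
Here based and free homotopy classes agree, again because $M$ is simply connected.
The old cores are homotopic to each other, so the $\sigma_i$ are equal.
\end{proof}

\subsection{The top cell}

\begin{lemma}\label{lem_top_cell}
Let $M$ be simply connected, and let $M'$ be a twist of $M$ along $k$ embeddings of $S^3\times B^4$.
Suppose that the cores are homotopic to each other and that the action on $S^3$ has a fixed point.
If $12$ divides $k$, then there is an orientation preserving homotopy equivalence $M\to M'$.
\end{lemma}

\begin{proof}
Let $y_0\in S^3$ be a fixed point, and put
\[
K=(S^3\times S^3)\cup(\{y_0\}\times B^4).
\]
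Then $S^3\times B^4$ is obtained from $K$ by attaching a $7$-cell along a class $\alpha\in\pi_6(K)$.
By the relative Hurewicz theorem, $\alpha$ generates the kernel of $\pi_6(K)\to\pi_6(S^3\times B^4)$.
This homomorphism is split by the inclusion $\sigma\colon S^3\times\{\mathrm{pt}\}\to K$.

The gluing map $\tau_\theta$ is the identity on $\{y_0\}\times S^3$.
It therefore extends by the identity to a homeomorphism $\tau$ of $K$.
We can write $\tau_*\alpha=n\alpha+\sigma\circ\omega$ with $n\in\ZZ$ and $\omega\in\pi_6(S^3)$.
The Hurewicz image of $\alpha$ is a fundamental class of $S^3\times S^3$, which generates $H_6(K)\cong\ZZ$.
As $\tau_\theta$ preserves orientation, $n=1$:
\begin{equation}\label{eq_omega}
\tau_*\alpha=\alpha+\sigma\circ\omega.
\end{equation}

Let $M_k\subset M$ be the complement of the $k$ open $7$-cells, and put $\alpha_i=(e_i)_*\alpha\in\pi_6(M_k)$.
Then $M$ is obtained from $M_k$ by attaching cells along the $\alpha_i$, and $M'$ by attaching cells along the $(e_i)_*\tau_*\alpha$.
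The space $M_k$ is a deformation retract of $M$ with $k$ open balls removed, and the $\alpha_i$ are the coherently oriented boundary spheres.
Let $M_1$ be the complement of one open ball containing these $k$ balls, and let $\alpha_0\in\pi_6(M_1)$ be its boundary sphere.
Then
\[
M_k\simeq M_1\vee S^6_2\vee\dots\vee S^6_k,\qquad\alpha_1=\alpha_0-\alpha_2-\dots-\alpha_k,
\]
where $\alpha_i$ is the inclusion of $S^6_i$ for $i\geq2$.

We have $\pi_3(M_1)\cong\pi_3(M_k)\cong\pi_3(M)$, so the maps $e_i\circ\sigma$ all represent one class in $\pi_3(M_1)$.
Let $\beta\in\pi_6(M_1)$ be the composite of this class with $\omega$.
By \eqref{eq_omega}, the cells of $M'$ are attached along $\alpha_i+\beta$.
Since $\pi_6(S^3)\cong\ZZ/12$ (see \cite{toda}), we have $k\beta=0$.

Define $h\colon M_k\to M_k$ to be the identity on $M_1$ and to represent $\alpha_i+\beta$ on $S^6_i$.
It is a homotopy equivalence, with inverse given by replacing $\beta$ with $-\beta$.
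Moreover
\[
h_*\alpha_1=\alpha_1-(k-1)\beta=\alpha_1+\beta.
\]
Thus $h_*\alpha_i=\alpha_i+\beta$ for every $i$.
So $h$ extends to a homotopy equivalence $M\to M'$ of degree one on each attached cell.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_flop}]
A homotopy from $C_i$ to $C_j$ in $V_+$ gives a homotopy from $S^1\times C_i$ to $S^1\times C_j$ in $M$.
Now apply Lemmas \ref{lem_local}, \ref{lem_spheres} and \ref{lem_top_cell} in turn.
\end{proof}

\section{The invariant via a coboundary}\label{sec_coboundary}

Let $M$ be a TCS as in Theorem \ref{thm_cohomology}.
We use the coboundary of Crowley and Nordstr\"om \cite[Construction 3.1]{exotic}.
Glue $\Delta\times Z_+$ to $\Delta\times Z_-$ along the subsets $\Delta\times\Delta\times\Sigma_\pm$, by exchanging the two discs and applying $r$.
After rounding corners this is a compact oriented $8$-manifold $W$ with $\partial W=M$.
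It contains $Z_+$ and $Z_-$ as submanifolds with trivial normal bundles, meeting transversely along $\Sigma$, and $W\simeq Z_+\cup_\Sigma Z_-$.

Products on $W$ are expressed in terms of the blocks in \cite[Section 3]{exotic} and by Wallis \cite[Section 6]{wallis}.
We include the part of that calculation which we need.
For the Pontryagin class alone, the result is contained in \cite[Lemma 4.14 and Proposition 4.20]{chnp}.

\begin{proposition}\label{prop_delta}
Suppose that $N_+\cap N_-=\ZZ x$ with $x\neq0$, and that $H^4(M)$ is torsion free.
Choose $x_\pm\in H^2(Z_\pm)$ restricting to $x$.
\begin{enumerate}
\item There is a generator $z$ of $H^2(M)$ whose restriction to $\{\mathrm{pt}\}\times V_\pm$ is $x_\pm|_{V_\pm}$.
\item The invariant $\delta(M)$ is the greatest common divisor of the integers
\[
\int_{Z_\pm}\bigl(p_1(Z_\pm)-36x_\pm^2\bigr)D_\pm,
\]
taken over both signs and over all $D_\pm\in H^2(Z_\pm)$ with $D_\pm|_\Sigma\in T_\mp$.
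\end{enumerate}
\end{proposition}

\begin{proof}
By the Mayer--Vietoris sequence there is a class $\hat x\in H^2(W)$ restricting to $x_\pm$ on $Z_\pm$.
Put $z=\hat x|_M$.
Its restriction to a copy of $\Sigma$ in $M$ is the primitive class $x$.
As $H^2(M)\cong\ZZ$, it follows that $z$ is a generator. This proves (1).

Put $\kappa=p_1(W)-36\hat x^2$.
It restricts to $p_1(M)-36z^2$ on $M$ and to $p_1(Z_\pm)-36x_\pm^2$ on $Z_\pm$.
So $\delta(M)$ is the greatest common divisor of the values of $\kappa$ on the image of $H_4(M)\to H_4(W)$.
This image is the kernel of $H_4(W)\to H_4(W,M)\cong H^4(W)$.

Since $H^3(\Sigma)=0$, the group $H^4(W)$ embeds in $H^4(Z_+)\oplus H^4(Z_-)$, and so is torsion free.
The kernel above is therefore the radical of the intersection form on $H_4(W)$.
Since $H_3(\Sigma)=0$, every class in $H_4(W)$ is a sum $D_++D_-$ with $D_\pm\in H_4(Z_\pm)\cong H^2(Z_\pm)$.
Two classes from the same block have intersection number zero, because that block can be pushed off itself.
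Classes from different blocks have intersection number $D_+|_\Sigma\cdot D_-|_\Sigma$, up to a fixed sign.
Thus $D_++D_-$ is in the radical exactly when $D_+|_\Sigma\in T_-$ and $D_-|_\Sigma\in T_+$. This proves (2).
\end{proof}

\section{From the flag threefold to building blocks}\label{sec_blocks}

Let $H_1,H_2\in H^2(Y)$ be the hyperplane classes of the two factors $\PP^2$. They form a basis. Put
\[
A=H_1+H_2,\qquad x=H_1-H_2.
\]
Then $A$ is very ample and $-K_Y=2A$.
From $H_i^3=0$ and $H_1^2H_2=H_1H_2^2=1$ we obtain
\begin{equation}\label{eq_flag}
A^3=6,\qquad x^2A=-2,\qquad p_1(Y)=3H_1^2+3H_2^2-A^2=0.
\end{equation}
We use the same symbol for a class and its pullbacks.
The base of each K3 fibration is a line $\PP^1_t$ with coordinates $(t_0:t_1)$, point class $F$ and $\infty=(1:0)$.

\subsection{Three families of blocks}

Let $Z^\circ\subset Y\times\PP^1_t$ be a general divisor of class $2A+F$.
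It is the blowup of $Y$ along the smooth base curve of an anticanonical pencil.
Let $\mathcal S^\circ$ be the space of equations for which this curve and the fibre over $\infty$ are smooth and transversely cut out.

For the other two families, take $s=(a,b,c_0,d_0,c_1,d_1)\in H^0(Y,A)^6$ and put
\[
m=\begin{pmatrix}a&b\\c_t&d_t\end{pmatrix},\qquad c_t=t_0c_0+t_1c_1,\qquad d_t=t_0d_0+t_1d_1.
\]
Let $\PP^1_u$ be a second line, with point class $G$.
Let $\mathbb F_1=\{w_1t_1=w_2t_0\}\subset\PP^2_w\times\PP^1_t$ be the blowup of $\PP^2_w$ at $(1:0:0)$, and let $J$ be the hyperplane class of $\PP^2_w$.
On $\mathbb F_1$ we have $J^2=JF=1$ and $F^2=0$, and the anticanonical class is $2J+F$.
Define
\begin{equation}\label{eq_blocks}
\begin{aligned}
Z&=\{u_0a+u_1b=0=u_0c_t+u_1d_t\}\subset Y\times\PP^1_u\times\PP^1_t,\\
Z'&=\{w_0a+w_1c_0+w_2c_1=0=w_0b+w_1d_0+w_2d_1\}\subset Y\times\mathbb F_1.
\end{aligned}
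\end{equation}
The first equation of $Z$ defines a threefold $Y_1\subset Y\times\PP^1_u$.
The two equations of $Z'$ define a threefold $Y_2\subset Y\times\PP^2_w$.
We also put $E=\{a=b=0\}\subset Y$.

Let $\mathcal S\subset H^0(Y,A)^6$ be the set of $s$ with the following properties.
\begin{enumerate}
\item Each of $E$, $Y_1$, $Y_2$, $Z$ and $Z'$ is transversely cut out.
So are the fibre of $Z$ over $\infty$ and the base curve of the pencil $u_0c_t+u_1d_t$ on $Y_1$.
\item The four entries of $m$ vanish transversely on $Y\times\PP^1_t$, and have no common zero with $t=\infty$.
\end{enumerate}
For general $s$, each of these loci is cut out by general sections of globally generated line bundles.
By Bertini's theorem, $\mathcal S$ is a nonempty Zariski open set.

\begin{proposition}\label{prop_blocks}
The threefolds $Z$, $Z'$ and $Z^\circ$ are simply connected building blocks.
In each case the kernel of restriction from $H^2$ to $H^2(\Sigma)$ is generated by $F=[\Sigma]$. Moreover:
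\begin{enumerate}
\item $Z'$ is obtained from $Z$ by flopping twelve curves $C_i$.
These are homotopic to each other in $V\subset Z$, and $x\cdot C_i=0$.
\item Bases of $H^2(Z)$, $H^2(Z')$ and $H^2(Z^\circ)$ are $(H_1,H_2,G,F)$, $(H_1,H_2,J,F)$ and $(H_1,H_2,F)$ respectively.
\item On the common fibre $\Sigma$ of $Z$ and $Z'$ we have $J=A-G$.
The polarising lattice $N$ of these two blocks, in the basis $(H_1,H_2,G)$, and the polarising lattice $N^\circ$ of $Z^\circ$, in the basis $(H_1,H_2)$, are
\[
N=\begin{pmatrix}2&4&3\\4&2&3\\3&3&0\end{pmatrix},\qquad N^\circ=\begin{pmatrix}2&4\\4&2\end{pmatrix}.
\]
\item $b_3(Z)=b_3(Z')=28$ and $b_3(Z^\circ)=50$.
\item For all real $\lambda,\mu>0$, the classes $\lambda A+\mu G$, $\lambda A+\mu J$ and $\lambda A$ on $\Sigma$ are restrictions of K\"ahler classes on $Z$, $Z'$ and $Z^\circ$ respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
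The divisors $Y_1\subset Y\times\PP^1_u$, $Z\subset Y_1\times\PP^1_t$ and $Z^\circ\subset Y\times\PP^1_t$ are ample.
The threefold $Y_2$ is a complete intersection of two ample divisors in $Y\times\PP^2_w$.
Its blowup along $E\times\{(1:0:0)\}$ is $Z'$, and the exceptional divisor has class $J-F$.
By the Lefschetz theorem, all three threefolds are simply connected, with $H_2$ torsion free and $H^2$ as in (2).
In particular $H^3$ is torsion free.
Adjunction gives $-K=F$ in each case, and this class is primitive.

Write $w=(v_0:v_1t_0:v_1t_1)$ on $\mathbb F_1$, where $v_0$ and $v_1$ are sections of $J$ and $J-F$.
The equations \eqref{eq_blocks} become $mu=0$ and $vm=0$.
So $Z$ and $Z'$ map to $\{\det m=0\}\subset Y\times\PP^1_t$, isomorphically away from the zeros of $m$.
Near such a zero the entries of $m$ are local coordinates, and $Z$ and $Z'$ are the two resolutions in the proof of Lemma \ref{lem_local}.
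The number of zeros is
\[
A^2(A+F)^2=2A^3F=12.
\]
None lies over $\infty$, so $Z$ and $Z'$ have the same fibre $\Sigma$.
On $\Sigma$ the matrix $m$ has rank one, and is a nowhere vanishing multiple of $(v_1,-v_0)^T(u_1,-u_0)$.
Comparing the top left entries gives $A=(J-F)+G=J+G$ on $\Sigma$.

The threefold $Y_1$ is Fano with $-K_{Y_1}=A+G$, and $\Sigma$ is a smooth anticanonical divisor in it.
Hence $\Sigma$ is a K3 surface, and $H^2(Y_1)\to H^2(\Sigma)$ is a primitive embedding by the Lefschetz theorem.
The same holds for $Y$ and the fibre of $Z^\circ$.
This completes the verification of Definition \ref{def_block} and identifies the kernels.
The form on $N$ is $yy'(A+G)^2$, evaluated on $Y\times\PP^1_u$. The form on $N^\circ$ is $2yy'A$, evaluated on $Y$. This gives (3).

The curves $C_i\subset Z$ are copies of $\PP^1_u$.
They have degree $1$ on $G$ and degree $0$ on $H_1$, $H_2$ and $F$, so they are homologous in $Z$.
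Since $H_3(Z,V)\cong H_1(\Sigma)=0$, they are homologous in $V$.
The group $\pi_1(V)$ is normally generated by a meridian of $\Sigma$.
A point of the base curve gives a section of $Z\to\PP^1_t$, in which this meridian bounds a disc contained in $V$.
So $V$ is simply connected, and (1) follows from the Hurewicz theorem.

We have $b_3(Y)=0$, and $Y_1$ is the blowup of $Y$ along $E$, which is elliptic by adjunction.
The base curve of an anticanonical pencil has genus $g$ given by $2g-2=(-K)^3$.
Here $(-K_{Y_1})^3=(A+G)^4=24$ and $(-K_Y)^3=48$.
Thus $b_3(Z)=2+26$ and $b_3(Z^\circ)=50$.
The blocks $Z$ and $Z'$ have the same Euler characteristic and the same $b_2$, which gives (4).
For (5), adding $F$ to each of the given classes produces a K\"ahler class on the ambient space.
\end{proof}

\subsection{Characteristic numbers}

The first Pontryagin classes of $Y$, $\PP^1$ and $\mathbb F_1$ vanish, the last because $\mathbb F_1$ has signature zero.
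So for each block, $p_1$ is minus the sum of the squares of the classes of its equations.
Writing $[\,\cdot\,]$ for the class of a block in its ambient space, we find
\begin{equation}\label{eq_p1}
\begin{aligned}
{[Z]}&=A^2+2AG+AF+GF,&p_1(Z)&=-2(A^2+2AG+AF+GF),\\
{[Z']}&=(A+J)^2,&p_1(Z')&=-2(A+J)^2,\\
{[Z^\circ]}&=2A+F,&p_1(Z^\circ)&=-(2A+F)^2.
\end{aligned}
\end{equation}
The products of the two entries in each row are, in order,
\[
-8A^3G-4A^3F-12A^2GF,\qquad-8A^3J-12A^2J^2,\qquad-8A^3-12A^2F.
\]
Together with \eqref{eq_flag}, this gives Table \ref{table_numbers}.

\begin{table}[ht]
\caption{Characteristic numbers of the blocks}\label{table_numbers}
\begin{tabular}{c|rrr|rrr|rr}
&\multicolumn{3}{c|}{$Z$}&\multicolumn{3}{c|}{$Z'$}&\multicolumn{2}{c}{$Z^\circ$}\\
$D$&$F$&$A$&$G$&$F$&$A$&$J$&$F$&$A$\\\hline
$p_1D$&$-48$&$-72$&$-24$&$-48$&$-72$&$-48$&$-48$&$-72$\\
$x^2D$&$-4$&$-2$&$-2$&$-4$&$-2$&$-4$&$-4$&$-2$\\
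$(p_1-36x^2)D$&$96$&$0$&$48$&$96$&$0$&$96$&$96$&$0$
\end{tabular}
\end{table}

In the polarising lattices we have
\begin{equation}\label{eq_x}
x\cdot x=-4,\qquad x\cdot H_1=-2,\qquad x\cdot H_2=2,\qquad x\cdot G=0.
\end{equation}
So for each block, the classes $D$ in Table \ref{table_numbers} form a basis of the group of classes whose restriction to $\Sigma$ is orthogonal to $x$.

\subsection{A genericity result}

Fix a primitive embedding $N\subset L$ and a connected component $\mathcal D$ of the period domain
\[
\{[\Omega]\in\PP(N^\perp\otimes\CC)\colon\Omega\cdot\Omega=0,\ \Omega\cdot\overline\Omega>0\}.
\]
A \emph{marked member} of $\mathcal S$ is a point $s\in\mathcal S$ with an isometry $H^2(\Sigma_s)\to L$ that extends the embedding of $N$.
Its \emph{period} is the image of $H^{2,0}(\Sigma_s)$.
Marked members form a covering space of $\mathcal S$.

The following is the consequence of Beauville's theorem \cite{beauville} used in \cite[Section 6]{acyl}, with the addition of a connectedness statement.

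\begin{proposition}\label{prop_generic}
There is a proper closed analytic subset $\mathcal B\subset\mathcal D$ such that any two points of $\mathcal D\setminus\mathcal B$ are the periods of the endpoints of a path of marked members of $\mathcal S$.
The same holds for $\mathcal S^\circ$ and $N^\circ$.
\end{proposition}

\begin{proof}
Consider pairs consisting of a Fano threefold with Picard lattice $N$ and a smooth anticanonical divisor.
Beauville's theorem says that the forgetful map from the moduli stack of such pairs to the moduli stack of $N$-polarised K3 surfaces is smooth, and that the latter stack is irreducible.
So every component of the former stack dominates the latter.

The threefolds $Y_1$ form the deformation family No.\ 7 of Picard rank $3$ in the classification of Mori and Mukai \cite{mm}.
Every anticanonical divisor of $Y_1$ has the form $u_0c_0+u_1d_0=0$, since $H^1(Y\times\PP^1,\mathcal O)=0$.
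Hence $\mathcal S$ dominates the moduli of $N$-polarised K3 surfaces.
The corresponding statement holds for $\mathcal S^\circ$, because $Y$ is rigid.
From here the two cases are identical.

The primitive embedding of $N$ in $L$ is unique up to isometry of $L$.
Also, the isometries fixing $N$ pointwise permute the two components of the period domain transitively.
For both facts see the proof of \cite[Proposition 2.6]{beauville}.
So the marked members with period in $\mathcal D$ form a principal $\Gamma$-bundle over $\mathcal S$, where $\Gamma$ is the group of isometries of $L$ that fix $N$ pointwise and preserve $\mathcal D$.

Choose a torsion free subgroup $\Gamma'\subset\Gamma$ of finite index. It acts freely on $\mathcal D$.
Let $\mathcal S'$ be a component of the associated finite cover of $\mathcal S$.
The period map $\mathcal S'\to\Gamma'\backslash\mathcal D$ is a morphism of quasi-projective varieties, by Borel \cite{borel}, and we have seen that it is dominant.
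By Verdier \cite[Corollaire 5.1]{verdier}, it is a topological fibre bundle with nonempty fibres over some nonempty Zariski open set $U$.

Let $\mathcal B\subset\mathcal D$ be the preimage of the complement of $U$.
It is a proper closed analytic subset, so $\mathcal D\setminus\mathcal B$ is path connected.
Take a path in $\mathcal D\setminus\mathcal B$, project it to $U$, and lift the result to $\mathcal S'$.
Choose a marking at the initial point that has the required period, and continue this marking along the lift.
As $\mathcal D\to\Gamma'\backslash\mathcal D$ is a covering, the periods trace out the original path.
\end{proof}

\section{Examples}\label{sec_examples}

On the positive side we use a pair $(Z_+,Z_+')=(Z,Z')$ given by a single $s\in\mathcal S$, so $N_+=N$.
On the negative side we use blocks of type $Z^\circ$ for Example \ref{ex_100}, and of type $Z'$ for Example \ref{ex_78}.
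Accordingly $N_-$ is $N^\circ$ or $N$. We treat the two cases together.

\subsection{The configuration}

We glue the lattices along $x$ by the orthogonal pushout of \cite[Section 6]{chnp}.
Let $P$ be the quotient of $N_+\oplus N_-$ that identifies the two copies of $x$.
Extend the forms on $N_\pm$ to $P$ by
\begin{equation}\label{eq_pushout}
y_+\cdot y_-=-\tfrac14(y_+\cdot x)(y_-\cdot x),\qquad y_\pm\in N_\pm.
\end{equation}
By \eqref{eq_x} this is well defined and integral, and $P$ is even.
Let $R_\pm\subset N_\pm$ be the orthogonal complement of $x$.
Over $\RR$, the lattice $P$ is the orthogonal sum of the span of $x$, $R_+$ and $R_-$.
Hence $P$ is nondegenerate, of signature $(2,2)$ or $(2,3)$.

Nikulin \cite[Theorem 1.12.4]{nikulin} shows that an even nondegenerate lattice of rank at most $11$, with at most three positive directions, embeds primitively in $L$.
Fix such an embedding of $P$.
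Since $P/N_\pm\cong N_\mp/\ZZ x$ is torsion free, both $N_\pm$ are primitive in $L$.
By construction
\begin{equation}\label{eq_intersections}
N_+\cap N_-=\ZZ x,\qquad N_\pm\cap T_\mp=R_\pm.
\end{equation}
We say that a matching \emph{has this configuration} if it induces these embeddings of $N_\pm$ in $L$.

\begin{lemma}\label{lem_betti}
A TCS of our blocks with this configuration is simply connected and has torsion free cohomology.
Its Betti numbers are $b_2=1$ and $b_3=22+b_3(Z_+)+b_3(Z_-)$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm_cohomology}.
The Betti numbers follow from \eqref{eq_intersections} and $\rk P=1+\rk R_++\rk R_-$.
The group $H^3$ is torsion free because $P$ is primitive.
As $L$ is unimodular, $L/(N_\mp+T_\pm)$ is the cokernel of $N_\mp\to N_\pm^*$.
By \eqref{eq_x} and \eqref{eq_pushout}, the image of this map is generated by $y\mapsto\frac12\,y\cdot x$.
This functional takes the value $1$ on $H_2$, so it is primitive, and $H^4$ is torsion free.
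The other degrees follow from Poincar\'e duality and universal coefficients.
\end{proof}

\subsection{Matching both sides of the flop}

We follow the orthogonal gluing argument of \cite[Section 6]{chnp}, but choose two matchings at once.

\begin{proposition}\label{prop_matchings}
There are a pair $(Z_+,Z_+')$, blocks $Z_-$ and $\tilde Z_-$ of the chosen type, a matching $r$ of $Z_+$ with $Z_-$, and a matching $r'$ of $Z_+'$ with $\tilde Z_-$, such that both matchings have the above configuration and
\[
M(Z_+',\tilde Z_-,r')\cong M(Z_+',Z_-,r)
\]
by an orientation preserving diffeomorphism.
\end{proposition}

\begin{proof}
Proposition \ref{prop_blocks}(5) gives open cones of restricted K\"ahler classes: two in $R_+\otimes\RR$, for $Z_+$ and $Z_+'$, and one in $R_-\otimes\RR$.
Let $\mathcal K_+$, $\mathcal K_+'$ and $\mathcal K_-$ be their sets of vectors of square one.
The first two lie on the same sheet of the unit hyperboloid, as both cones have $A$ in their closure.
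The lattice $P^\perp\subset L$ has one positive direction.
Let $\mathcal K_0$ be one sheet of the unit hyperboloid in $P^\perp\otimes\RR$.

We have $T_\pm\otimes\RR=(R_\mp\oplus P^\perp)\otimes\RR$.
So there are components $\mathcal D_\pm$ of the period domains for $N_\pm$ such that
\begin{equation}\label{eq_periods}
[k_-+ik_0]\in\mathcal D_+,\qquad[k_+-ik_0]\in\mathcal D_-,\qquad[k_+'-ik_0]\in\mathcal D_-
\end{equation}
for all $(k_+,k_+',k_-,k_0)\in\mathcal K_+\times\mathcal K_+'\times\mathcal K_-\times\mathcal K_0$.

Each of these three expressions sweeps out a totally real, real analytic submanifold of maximal dimension.
For instance, let $k_-^\perp\subset R_-\otimes\RR$ and $k_0^\perp\subset P^\perp\otimes\RR$ be the orthogonal complements.
The tangent space to $\mathcal D_+$ at the first point is $(k_-^\perp\oplus k_0^\perp)\otimes\CC$, and the tangent space to the submanifold is its real form $k_-^\perp\oplus ik_0^\perp$.
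A proper closed analytic subset meets such a submanifold in a closed nowhere dense set.
We can therefore choose $(k_+,k_+',k_-,k_0)$ so that all three points \eqref{eq_periods} avoid the sets $\mathcal B$ of Proposition \ref{prop_generic}.

That proposition now gives a marked pair $(Z_+,Z_+')$ whose fibre $\Sigma_+$ has period $[k_-+ik_0]$.
It also gives marked blocks $Z_-$ and $\tilde Z_-$, joined by a path of marked blocks, whose fibres have periods $[k_+-ik_0]$ and $[k_+'-ik_0]$.

By Yau's theorem, $\Sigma_+$ has a hyperk\"ahler triple with classes $(k_+,k_-,k_0)$.
Its second complex structure has K\"ahler class $k_-$ and period $[k_0+ik_+]=[k_+-ik_0]$.
The surface $\Sigma_-$ has the same period, and $k_-$ is a K\"ahler class on it.
The Torelli theorem therefore gives a diffeomorphism $r\colon\Sigma_+\to\Sigma_-$ compatible with the markings.
It is a matching of $Z_+$ with $Z_-$, because $\Pi_+=\langle k_-,k_0\rangle$ and $\Pi_-=\langle k_+,k_0\rangle$.
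Replacing $k_+$ with $k_+'$ gives a matching $r'\colon\Sigma_+\to\tilde\Sigma_-$ of $Z_+'$ with $\tilde Z_-$, also compatible with the markings.

Choose $\Delta$ so small that all the fibrations along the path from $Z_-$ to $\tilde Z_-$ are smooth over $\Delta$, and trivialise them over $[0,1]\times\Delta$.
Ehresmann's theorem gives an orientation preserving diffeomorphism $V_-\to\tilde V_-$ that equals $\mathrm{id}_{S^1}\times\psi$ on the boundary, where $\psi\colon\Sigma_-\to\tilde\Sigma_-$ is compatible with the markings.
Thus
\[
M(Z_+',\tilde Z_-,r')\cong M(Z_+',Z_-,\psi^{-1}r').
\]
The diffeomorphisms $\psi^{-1}r'$ and $r$ induce the same map on $H^2$.
By Kreck \cite[Theorem 1]{kreck}, an orientation preserving diffeomorphism of a closed simply connected $4$-manifold that acts trivially on homology is smoothly pseudo-isotopic to the identity.
Taking the product with $S^1\times S^1$ shows that the two gluing maps are pseudo-isotopic.
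Hence they give diffeomorphic manifolds.
\end{proof}

\subsection{The two pairs}

\begin{proof}[Proof of Theorem \ref{thm_main}]
With the notation of Proposition \ref{prop_matchings}, put
\[
M=M(Z_+,Z_-,r),\qquad M'=M(Z_+',\tilde Z_-,r').
\]
Both are $\Gt$-manifolds by Theorem \ref{thm_tcs}.
By Lemma \ref{lem_betti} they are simply connected, with torsion free cohomology and $b_2=1$.
Their third Betti number is $22+28+50=100$ in the first case, and $22+28+28=78$ in the second.

By Propositions \ref{prop_delta}(1) and \ref{prop_blocks}(1), the generator of $H^2(M)$ vanishes on each of the twelve curves $C_i$.
Since $\pi_2(M)\cong H_2(M)\cong\ZZ$, these curves are null-homotopic in $M$.
They are homotopic to each other in $V_+$.
Propositions \ref{prop_flop} and \ref{prop_matchings} therefore give an orientation preserving homotopy equivalence
\[
M\simeq M(Z_+',Z_-,r)\cong M'.
\]

By \eqref{eq_intersections}, the classes $D_\pm$ in Proposition \ref{prop_delta}(2) are those whose restriction to $\Sigma$ is orthogonal to $x$.
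So $\delta$ is the greatest common divisor of the entries, in the last row of Table \ref{table_numbers}, that belong to the two blocks used.
This gives
\[
\delta(M)=48,\qquad\delta(M')=96.
\]
Hence $M$ and $M'$ are not homeomorphic.
\end{proof}

Table \ref{table_examples} collects the data of Examples \ref{ex_100} and \ref{ex_78}.
It also lists the greatest divisors of $p_1$ and of $z^2$, which the argument of Proposition \ref{prop_delta} reads off from the first two rows of Table \ref{table_numbers}.
Neither class alone distinguishes the members of a pair.

\begin{table}[ht]
\caption{The two homotopy equivalent pairs}\label{table_examples}
\begin{tabular}{ccccccc}
$b_2$&$b_3$&positive block&negative block&divisor of $p_1$&divisor of $z^2$&$\delta$\\\hline
$1$&$100$&$Z$&$Z^\circ$&$24$&$2$&$48$\\
$1$&$100$&$Z'$&$Z^\circ$&$24$&$2$&$96$\\\hline
$1$&$78$&$Z$&$Z'$&$24$&$2$&$48$\\
$1$&$78$&$Z'$&$Z'$&$24$&$2$&$96$\\\hline
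\end{tabular}
\end{table}

\end{document}
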